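\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Refine}{\operatorname{Refine}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Regret Bounds for Self-Play\\ in Nonparametric General-Sum Games}
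\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much does self-play help when players have infinitely many actions and real-valued losses? \citet{DG22} obtained $\widetilde O(T^{1/4})$ regret for binary losses of finite Littlestone dimension, but the rate for real-valued losses was not known. We determine it up to logarithmic factors. If the actions of player $i$ have sequential fat-shattering dimension $d_i(\alpha)$ at scale $\alpha$, our deterministic uncoupled dynamics give that player regret
\[
O\bigl(\sqrt n\,\log^{5/2}T\bigr)\cdot\inf_{1/T\le\alpha\le1}\Bigl\{\alpha T+\int_\alpha^1d_i(\beta)\,d\beta\Bigr\}
\]
in every $n$-player game. For each dimension profile, this is optimal among deterministic dynamics up to logarithmic factors, already for two players. When the dimension grows like $\alpha^{-p}$, the optimal regret is therefore polylogarithmic for $p\le1$ and $\widetilde\Theta(T^{1-1/p})$ for $p>1$. Self-play improves the adversarial exponent exactly when $p<2$. The proof extends the high-order smoothness analysis of \citet{Ha26} to a growing tree of Optimistic Hedge learners that work at all scales simultaneously.
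\end{abstract}

\section{Introduction}

In many games an action is a function, such as a bidding rule, a classifier or a generative model. No-regret learning still leads to coarse correlated equilibrium (CCE) in these games if each player's actions are learnable online. Against an adversary, the regret is governed by the sequential fat-shattering dimension \citep{RST15}. If this dimension grows like $\alpha^{-p}$ at scale $\alpha$, the worst-case regret is $\widetilde\Theta(\sqrt T)$ for $p\le2$ and $\widetilde\Theta(T^{1-1/p})$ for $p>2$.

In finite games, learners who face one another do much better. Their regret can be polylogarithmic \citep{DFG21,Ha26} or even constant \citep{LFO26,ALM26,SP26}. \citet{DG22} carried part of this gain over to infinite games with binary losses. Real-valued losses are harder because their complexity is spread over many scales. Working at one scale $\alpha$ costs $\alpha T+\alpha^{-p}$, which is at best of order $T^{p/(p+1)}$. That rate is never polylogarithmic, and for $p\ge1$ it does not improve on the adversarial one. We therefore ask:

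\begin{center}
\emph{What is the optimal individual regret of self-play\\ in games of a given sequential fat-shattering dimension?}
\end{center}

\paragraph{Contributions.}
We answer this question for deterministic dynamics, up to logarithmic factors in $T$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{High-order smoothness across scales.} We arrange Optimistic Hedge learners in a tree that grows with the observed losses. A node at scale $\alpha$ uses an effective step size about $1/\alpha$ times that of the root. A gating rule keeps the tree close to an analytic recurrence despite these large steps. The high-order difference method of \citet{Ha26} then applies at every node.
\item \textbf{The optimal rate.} Each player's regret is at most $O(\sqrt n\log^{5/2}T)$ times an integral of its own dimension, however complex the other players' actions are. Up to logarithmic factors, this is the rate that \citet{DG22} found for \emph{realizable} online regression. A matching lower bound follows by rescaling a result of \citet{Tsu26}.
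\end{enumerate}

Sections~\ref{sec:related} and~\ref{sec:setup} give the background and the algorithm. Section~\ref{sec:main} states the results and Section~\ref{sec:overview} organizes the proof, which the appendices complete.

\section{Related work}\label{sec:related}

\paragraph{Online learning in large classes.}
The Littlestone dimension characterizes online classification \citep{Lit88,BPS09}, and the sequential fat-shattering dimension does the same for regression \citep{RST15}. A player in a game must be \emph{proper}: it has to play a distribution over actual actions. \citet{HLM21} built proper learners by approximating Littlestone's predictor with mixtures, and \citet{DG22} developed a stable multi-scale version. Our anchors (Lemma~\ref{lem:anchor}) are a real-valued form of a known dichotomy: either such a mixture exists, or the class splits into few parts of smaller dimension \citep{GGKM21,HLM21,CM26}. Trees of Hedge learners come from algorithmic chaining \citep{CGGG17}. Giving new experts a small share of existing weight goes back to \citet{HW98}.

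\paragraph{Fast rates under self-play.}
Optimistic methods \citep{RS13} gave $O(T^{1/4})$ regret in finite general-sum games \citep{SALS15}, and horizon-independent bounds are now available \citep{LFO26,ALM26,SP26,Ha26b,HL26}. These bounds grow with the number of actions, so they reach infinite games only through a uniform net, when one exists. The closest earlier result is that of \citet{DG22}, whose theorem on games is restricted to binary losses. \citet{AADDF23} compute equilibria of real-valued infinite games with best-response oracles, in a number of calls that can be exponential in the dimension. We know of no earlier self-play bound below the adversarial rate that assumes only a bound on the sequential fat-shattering dimension. Table~\ref{tab:compare} compares the rates.

\paragraph{The high-order smoothness framework.}
\citet{DFG21} showed that high-order differences of the losses are small under self-play. \citet{Ha26} derived factorial bounds on these differences from the logit recurrence and interpolated directly from a high order to the first. This permits a step size of order $1/(\sqrt n\log T)$, and it is the idea on which we build. \citet{DEEK26} shortened the argument by expanding the trajectory in a complex step size on short windows; see \citet{GV24} for the same device for near-identity maps. We use their expansion. Like them and \citet{DFG21}, we also freeze the weights on each window.

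\begin{table}[t]
\centering\small
\caption{Individual regret for a fixed number of players. The first row holds against any opponents, and the others concern self-play. Here sfat is the sequential fat-shattering dimension.}
\label{tab:compare}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Losses & Assumption & Regret\\
\midrule
\citet{RST15} & real & sfat $\le\alpha^{-p}$ & $\widetilde O(T^{\max\{1/2,\,1-1/p\}})$\\
\citet{DG22} & binary & Littlestone dimension $d$ & $\widetilde O(d^{3/4}T^{1/4})$\\
\citet{Ha26}, run on a net & real & uniform entropy $\le\alpha^{-p}$ & $\widetilde O(T^{p/(p+1)})$\\
\textbf{This work} & real & sfat $\le\alpha^{-p}$ & $\widetilde\Theta(T^{\max\{0,\,1-1/p\}})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:setup}

\paragraph{Notation.}
We write $\Delta(S)$ for the finitely supported distributions on a set $S$, and $\ell(q):=\E_{a\sim q}\ell(a)$. The letter $C$ denotes a universal constant whose value may change between occurrences.

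There are $n\ge2$ players. Player $i$ has an arbitrary nonempty action set $A_i$ and a loss $\ell_i:\prod_jA_j\to[0,1]$. It knows a \emph{loss class} $B_i\subseteq[0,1]^{A_i}$ that contains the function $\ell_i(\cdot,a_{-i})$ for every $a_{-i}$. Taking $A_i$ finite and $B_i=[0,1]^{A_i}$ gives the usual model of an unknown finite game. Taking $B_i$ to consist of exactly these functions gives the model of \citet{DG22}.

In round $t\in[T]$, player $i$ chooses $x_i^t\in\Delta(A_i)$. It then observes only the function
\[
\ell_i^t:=\E_{a_{-i}\sim\bigotimes_{j\ne i}x_j^t}\,\ell_i(\cdot,a_{-i})\in\conv B_i .
\]

\begin{definition}[Regret and equilibrium gap]
The regret of player $i$ is
\[
\Reg_i(T):=\sum_{t=1}^T\ell_i^t(x_i^t)-\inf_{f\in A_i}\sum_{t=1}^T\ell_i^t(f).
\]
The CCE gap of a distribution on action profiles is $\max_i\sup_{f\in A_i}\E[\ell_i(a)-\ell_i(f,a_{-i})]$.
\end{definition}

\begin{definition}[Sequential fat-shattering dimension]
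Label the internal nodes of a complete binary tree by pairs $(b,y)\in B_i\times\R$. A set $V\subseteq A_i$ shatters the tree at scale $\alpha$ if, for every root-to-leaf path, some $a\in V$ has $b(a)\ge y+\alpha/2$ at each right turn and $b(a)\le y-\alpha/2$ at each left turn. Let $\dim_\alpha V$ be the supremum of the depths of shattered trees, with $\dim_\alpha\emptyset=-1$. Set $d_i(\alpha):=\dim_\alpha A_i$.
\end{definition}

For a nonincreasing dimension profile $d$, define
\begin{equation}\label{eq:Gamma}
\Gamma(d,T):=\inf_{1/T\le\alpha\le1}\Bigl\{\alpha T+\int_\alpha^1d(\beta)\,d\beta\Bigr\}\in[1,T].
\end{equation}
The rest of this section concerns one player, whose index we drop.

\paragraph{Anchors.}
An anchor is a mixed strategy that stands in for a set of actions. Whenever it misjudges the loss of an action in the set, that action lies in one of a few simpler sets. Fix $\alpha\in(0,1]$ with $d(\alpha)<\infty$. Write $\dim=\dim_\alpha$ and $R:=2\lceil256(d(\alpha)+1)^2/\alpha^4\rceil$.

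\begin{definition}[Anchor]
An $\alpha$-anchor is a pair $(V,q)$ with $\emptyset\ne V\subseteq A$ and $q\in\Delta(A)$ such that, for every $\ell\in\conv B$, the set
\[
\Far(V,q;\ell):=\{a\in V:|\ell(a)-\ell(q)|>30\alpha\}
\]
is covered by at most $R$ subsets of $V$ of dimension less than $\dim V$.
\end{definition}

\begin{lemma}[Anchor families]\label{lem:anchor}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every nonempty $V\subseteq A$ is covered by the sets $W$ of a finite family of $\alpha$-anchors $(W,q')$ with $W\subseteq V$ and $\sum R^{\dim W-\dim V}\le1$.
\item For every $\alpha$-anchor $(V,q)$ and $\ell\in\conv B$, the set $\Far(V,q;\ell)$ is covered by a finite family $\Refine(V,q;\ell)$ of $\alpha$-anchors $(W,q')$ with $W\subseteq V$, $\dim W<\dim V$ and $\sum R^{\dim W-\dim V}\le1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:anchor}. These families, and all other arbitrary choices below, are fixed by a deterministic rule.

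\paragraph{Chained Optimistic Hedge.}
The players share a depth bound $K$ and a step size $\eta$. Each player chooses its own depth $0\le\kappa\le K$ and scales $\alpha_0,\ldots,\alpha_\kappa$ satisfying
\begin{equation}\label{eq:scales}
\alpha_0=1,\qquad\alpha_k\le\alpha_{k-1}/2,\qquad\alpha_\kappa\ge1/T,\qquad d(\alpha_\kappa)<\infty .
\end{equation}
Put $\beta_k:=30\alpha_k$ and $\eps:=T^{-10}$, and let $R_k$ be the value of $R$ at scale $\alpha_k$.

The player keeps a finite tree whose leaves have depth $\kappa$. A node $v$ of depth $k\ge1$ carries an $\alpha_k$-anchor $(V_v,q_v)$, which never changes. The root carries $V_v=A$ and an arbitrary $q_v\in\Delta(A)$. Every non-root node $c$ also has:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item a \emph{base weight} $u(c)>0$, normalized to sum to one among siblings;
\item a \emph{hint} $\bar y(c)\in[-1,1]$;
\item a \emph{gate} $g(c)\in[0,1]$ and a status. A \emph{live} node has gate $1$, and a \emph{retired} node stores a \emph{witness} in $B$.
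\end{itemize}
Among siblings, let $w(c)\propto u(c)e^{-\eta\bar y(c)}$. Define strategies by $s_v:=q_v$ at leaves and
\begin{equation}\label{eq:strategy}
s_v:=\sum_{c\text{ child of }v}w(c)\bigl[g(c)s_c+(1-g(c))q_v\bigr]
\end{equation}
at internal nodes. The player plays the strategy of the root.

A child $c$ of a node $v$ of depth $k$ is an \emph{outlier at} $b\in B$ if $|b(q_c)-b(q_v)|>2\beta_k$. To \emph{screen $v$ with gate $g_0$}, repeat the following while possible. Find $b\in B$ at which the live outliers among the children of $v$ have total base weight above $\eps^2$, and retire them all with witness $b$ and gate $g_0$. This stops after fewer than $\eps^{-2}$ repetitions.

Initially, the children of each node of depth $k-1<\kappa$ carry the anchors $(W,q')$ of Lemma~\ref{lem:anchor}(a) for $V=A$ at scale $\alpha_k$. They are live, with hint $0$ and base weights proportional to $R_k^{\dim W}$. Every internal node is then screened with gate $0$. After observing $\ell^t$, the player performs three steps.
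\begin{enumerate}[leftmargin=*]
\item \textbf{Update.} For each child $c$ of each internal node $v$, say of depth $k$, let $y^t(c)$ be the nearest point of $[-1,1]$ to
\[
\hat y^t(c):=\frac{g(c)\,\bigl(\ell^t(s_c)-\ell^t(q_v)\bigr)}{5\beta_k}.
\]
Replace the base weights by $u^+(c)\propto u(c)e^{-\eta y^t(c)}$ and the hints by $y^t(c)$. For each retired $c$, multiply the odds $(1-g(c))/g(c)$ by $e^{2\eta}$; a zero gate stays zero.
\item \textbf{Branch.} Consider each non-root node $v$ present in round $t$, say of depth $k$. Let $\cT_v$ consist of $\ell^t$, the witness of $v$ if there is one, and the witnesses of its children. For each $\ell\in\cT_v$ and $(W,q')\in\Refine(V_v,q_v;\ell)$, add a live sibling $v'$ of $v$ with anchor $(W,q')$, hint $0$ and base weight
\[
\eps^2\,u^+(v)\,R_k^{\dim W-\dim V_v}\big/\,|\cT_v|.
\]
Below $v'$, attach a copy of the descendants of $v$ as they stood after Step~1, and make the children of $v'$ live. Finally, normalize all base weights.
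\item \textbf{Screen.} Among the internal nodes, screen each sibling $v'$ just added with gate $0$, and every other node with gate $1/(1+\eps)$.
\end{enumerate}
Step~2 adds total base weight at most $\eps^2$ to each group of siblings, by Lemma~\ref{lem:anchor}(b). The tree stays finite, so every strategy played is finitely supported.

\section{Main result}\label{sec:main}

The first statement allows arbitrary scales. The dimension at each scale is multiplied by the size of the preceding scale.

\begin{theorem}[Parameterized individual-regret bound]\label{thm:main}
There are universal constants $c_0,C>0$ with the following property. Let $T\ge2$ and $1\le K\le\log_2T$. Suppose all players run Chained Optimistic Hedge with $\eta=c_0/(\sqrt{nK}\log T)$, each with its own scales satisfying \eqref{eq:scales}. If player $i$ uses $\alpha_0,\ldots,\alpha_\kappa$, then
\begin{equation}\label{eq:main}
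\Reg_i(T)\le C\alpha_\kappa T+C\sqrt{nK}\,\log^2T\,\Bigl(1+\sum_{k=1}^\kappa\alpha_{k-1}\,d_i(\alpha_k)\Bigr).
\end{equation}
\end{theorem}

Dyadic scales turn the sum into an integral.

\begin{corollary}[Nonparametric rates]\label{cor:rates}
Let $K=\lfloor\log_2T\rfloor$. Each player can choose its scales from its own loss class and $T$ so that, in every game,
\[
\Reg_i(T)\le C\sqrt n\,\log^{5/2}T\cdot\Gamma(d_i,T)\qquad\text{for all }i.
\]
If $d_i(\alpha)\le D\alpha^{-p}$ with $D\ge1$, then $\Gamma(d_i,T)$ is $O_p(D)$ for $p<1$, $O(D\log T)$ for $p=1$, and $O_p(D^{1/p}T^{1-1/p})$ for $p>1$.
\end{corollary}

For example, let the actions be $1$-Lipschitz functions from $[0,1]$ to $[0,1]$. Let each player's loss be $1$-Lipschitz in its own action for the uniform norm, and arbitrary in the other actions. The actions that realize different paths of a shattered tree are $\alpha$-separated, so $d_i(\alpha)=O(1/\alpha)$ by the classical entropy estimate \citep{KT59}. The regret is then $O(\sqrt n\log^{7/2}T)$, whereas a single net gives $\widetilde O(\sqrt T)$. At the other extreme, a binary class of Littlestone dimension $d$ needs only the scale $\alpha_1=1/T$, and \eqref{eq:main} with $K=1$ becomes $O(\sqrt n\,(d+1)\log^2T)$.

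The dependence on the dimension profile cannot be improved beyond logarithmic factors.

\begin{proposition}[Matching lower bound]\label{prop:lower}
Let $d:(0,1]\to\mathbb Z_{\ge0}$ be nonincreasing and $T\ge2$. There are finite action sets and loss classes for two players, with $d_1,d_2\le d$, such that every deterministic learning dynamics has
\[
\max_i\Reg_i(T)\ge\frac{\Gamma(d,T)-1}{96\log T}
\]
in some constant-sum game consistent with these classes. For $d(\alpha)=\lfloor\alpha^{-p}\rfloor$ with $p>1$, the right-hand side can be replaced by $T^{1-1/p}/48$.
\end{proposition}

The upper bound also gives a rate of convergence to equilibrium.

\begin{corollary}[Convergence to coarse correlated equilibrium]\label{cor:cce}
Under Corollary~\ref{cor:rates}, the distribution $T^{-1}\sum_t\bigotimes_ix_i^t$ has CCE gap at most $C\sqrt n\log^{5/2}T\,\max_i\Gamma(d_i,T)/T$. If every $d_i(\alpha)$ is $O(\alpha^{-p})$, the gap is $\widetilde O(\sqrt n\,T^{-\min\{1,1/p\}})$.
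\end{corollary}

\section{Proof Overview}\label{sec:overview}

We split the regret into contributions of single nodes and reduce each contribution to a comparison of two variance sums. We then prove that comparison by bounding high-order differences of a recurrence that tracks all the trees over a short window.

Throughout, we assume that $T$ exceeds a universal constant and that $n\le T^2$. Otherwise the right-hand side of \eqref{eq:main} is at least $T$ for a suitable $C$. Set
\begin{equation}\label{eq:params}
m:=\lceil\log_2T\rceil,\qquad L:=2^{10}m,\qquad M:=5L,\qquad\rho:=\frac1{3(M+1)\sqrt{2nK}},
\end{equation}
and choose $c_0$ so small that $2\eta/\rho\le2^{-1024}$. In particular, $\eta(M+1)\sqrt{nK}\le1/20$. When an internal node is fixed, $u^t,w^t,y^t,\bar y^t$ are vectors indexed by its children in round $t$. We write $u^{t,+}$ for the base weights after Step~1, and $\Var_w$ for the variance under $w$.

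\subsection{Reduction to a Single Node}\label{sec:node}

Dividing by $5\beta_k$ amplifies the losses at fine scales. This is harmless only if most children of a node have losses within $O(\beta_k)$ of its anchor. Screening enforces that condition.

To make this precise, define a random \emph{descent} from an internal node $v$. Draw a child $c\sim w$. Stop at $v$ with probability $1-g(c)$; otherwise cross to $c$ and continue from there, stopping at a leaf. By \eqref{eq:strategy}, sampling from the strategy $q$ of the final node produces a sample from $s_v$.

Fix $b\in B$. Crossing from $v'$ to $c'$ collects the increment $b(q_{c'})-b(q_{v'})$. The \emph{truncated sum} of a descent omits all increments from the first crossing to an outlier at $b$ onward. If $v$ has depth $k$, the truncated sum is at most $\sum_{l\ge k}2\beta_l\le4\beta_k$ in absolute value. For a child $c$ of $v$, define
\begin{equation}\label{eq:Y}
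Y^t(c):=\frac1{5\beta_k}\,\E\bigl[\text{truncated sum}\bigm|\text{the first child drawn is }c\bigr]\in\bigl[-\tfrac45,\tfrac45\bigr].
\end{equation}
Here $b=\ell_i(\cdot,a_{-i})$, and $a_{-i}$ is drawn independently from the opponents' strategies in round $t$. The algorithm never computes $Y^t$.

\begin{lemma}[Control of outliers]\label{lem:outlier}
In every round $t$, each non-root node has $|\cT_v|\le3T/\eps^2$. Each node $v$ of depth $k$ satisfies
\begin{equation}\label{eq:close}
|\ell(s_v)-\ell(q_v)|\le5\beta_k\qquad\text{for all }\ell\in\conv B.
\end{equation}
If $v$ is internal, then also
\begin{align}
\bigl|\ell^t(s_v)-\ell^t(q_v)-5\beta_k\ip{w^t}{y^t}\bigr|&\le T^{-8},\label{eq:clip}\\
\textstyle\sum_cw^t(c)\bigl(y^t(c)-Y^t(c)\bigr)^2&\le T^{-7}.\label{eq:yY}
\end{align}
\end{lemma}

The next lemma says that each node has the regret of continuous-time Hedge, up to an additive constant.

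\begin{lemma}[Regret at a node]\label{lem:node}
If an internal node and its child $c$ are present in rounds $t_1,\ldots,t_2$, then
\[
\sum_{t=t_1}^{t_2}\bigl(\ip{w^t}{y^t}-y^t(c)\bigr)\le\frac1\eta\log\frac{u^{t_2,+}(c)}{u^{t_1}(c)}+C.
\]
\end{lemma}

To deduce Theorem~\ref{thm:main}, we follow a comparator $f$ along a path of nodes whose sets contain $f$. Whenever an anchor on the path misjudges $f$, or a node on it is retired, Step~2 supplies a new path with smaller dimension at some depth $k$. This happens at most $d(\alpha_k)$ times at depth $k$. Each unit of dimension costs $O(\beta_{k-1}\log T/\eta)$. Because descendants are copied with their weights, a change at a coarse scale loses nothing that was learned at finer scales. The costs of the scales therefore add.

\subsection{Reduction to a First-Order Difference Estimate}

The variance form of the optimistic regret bound \citep[Lemma~4.1]{DFG21} reduces Lemma~\ref{lem:node} to the following comparison; see Appendix~\ref{app:node}.

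\begin{lemma}[First-order difference estimate]\label{lem:first}
If an internal node is present throughout an interval $I\subseteq[T]$, then
\[
\sum_{t\in I}\Var_{w^t}(y^t-\bar y^t)\le\frac12\sum_{t\in I}\Var_{w^t}(\bar y^t)+C\log T.
\]
\end{lemma}

The error term does not depend on the scale of the node or on how far the other nodes move.

\subsection{Reduction to a High-Order Difference}

Write $\Delta z^\tau:=z^{\tau+1}-z^\tau$. We use a local version of the finite-difference interpolation of \citet{Ha26}, proved in Appendix~\ref{app:interp}.

\begin{lemma}[Local interpolation]\label{lem:interp}
For integers $1\le m\le L$ and vectors $z^\tau$ in a Euclidean space,
\[
\sum_{\tau=3L}^{4L-1}\norm{z^\tau-z^{\tau-1}}^2\le\frac{8m}L\sum_{\tau=2L-1}^{5L-1}\norm{z^\tau}^2+8L\,4^L\max_{2L-1\le\tau\le5L-1-2m}\norm{\Delta^{2m}z^\tau}^2.
\]
\end{lemma}

\subsection{The Frozen Recurrence and Its High-Order Differences}\label{sec:frozen}

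The actual trajectory is not smooth, because the algorithm clips, branches and retires nodes. We compare it with a trajectory in which none of these occurs.

A \emph{cell} is either the distribution $w$ on a group of siblings or the pair $(g(c),1-g(c))$ of a non-root node. Generate $a_{-i}$ in \eqref{eq:Y} by descents from the opponents' roots. Then
\begin{equation}\label{eq:poly}
Y^t(c)=\sum_\omega P^t(\omega)F_c(\omega),\qquad|F_c(\omega)|\le\tfrac45.
\end{equation}
Here $\omega$ lists the choices made in the $n$ descents, and $P^t(\omega)$ is a product of at most $2nK$ entries of cells. The coefficient $F_c(\omega)$ depends on the anchors and the game, but not on the cells. The bound on $F_c$ is the same at every scale.

Fix a window of rounds $t_0,\ldots,t_0+M$ in $[T]$. Call a node, of any player, \emph{old} if it is present in round $t_0$. Let $\mu:=u^{t_0}$, $g:=g^{t_0}$ and $\tilde y^{-1}:=\bar y^{t_0}$. For a complex step size $\zeta$ and $0\le\tau\le M$, define on the old nodes
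\begin{equation}\label{eq:frozen}
\begin{gathered}
\tilde\theta^\tau(c):=-\zeta\Bigl(\sum_{\sigma=0}^{\tau-1}\tilde y^\sigma(c)+\tilde y^{\tau-1}(c)\Bigr),\qquad
\tilde w^\tau(c)\propto\mu(c)e^{\tilde\theta^\tau(c)},\\
\bigl(\tilde g^\tau(c),\,1-\tilde g^\tau(c)\bigr)\propto\bigl(g(c),\,(1-g(c))e^{2\zeta\tau}\bigr).
\end{gathered}
\end{equation}
Let $\tilde y^\tau(c)$ be the polynomial \eqref{eq:poly} of the old trees, evaluated at these cells.

\begin{lemma}[High-order differences]\label{lem:high}
At $\zeta=\eta$, every old non-root node $c$ and all integers $\nu\ge1$ and $\nu-1\le\tau\le M-\nu$ satisfy
\[
|\Delta^\nu\tilde y^\tau(c)|\le3\,(2\eta/\rho)^\nu.
\]
\end{lemma}

When $\nu$ is comparable to $M$, the bound is $(C\sqrt{nK}\,\eta)^\nu\nu!$. This is the factorial estimate of \citet{Ha26}, with $nK$ in place of $n$. The next lemma transfers it to the actual trajectory. Both are proved in Appendix~\ref{app:high}.

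\begin{lemma}[Tracking]\label{lem:track}
Fix an old internal node and $0\le\tau\le M$. Its old children satisfy $\frac12\mu(c)\le w^{t_0+\tau}(c)\le2\mu(c)$, and its other children have total weight at most $\eps$ under $w^{t_0+\tau}$. Moreover, at $\zeta=\eta$,
\[
\norm{y^{t_0+\tau}-\tilde y^\tau}_{L^2(\mu)}\le CT^{-3}.
\]
\end{lemma}

\subsection{Proof of the First-Order Difference Estimate}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Consider a window contained in $I$, take $\zeta=\eta$, and write $t=t_0+\tau$ with $1\le\tau\le M$. On old children, $\bar y^t=y^{t-1}$. Recall that $\Var_w(z)=\min_\lambda\sum_cw(c)(z(c)-\lambda)^2$, and that all losses and hints lie in $[-1,1]$. Lemma~\ref{lem:track} therefore gives
\begin{align*}
\Var_{w^t}(y^t-\bar y^t)&\le2\Var_\mu(y^t-y^{t-1})+16\eps\le4\Var_\mu(\tilde y^\tau-\tilde y^{\tau-1})+CT^{-6},\\
\Var_\mu(\tilde y^{\tau-1})&\le2\Var_\mu(y^{t-1})+CT^{-6}\le4\Var_{w^t}(\bar y^t)+CT^{-6}.
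\end{align*}
Apply Lemma~\ref{lem:interp} in $L^2(\mu)$ to $z^\tau=\tilde y^\tau-\ip\mu{\tilde y^\tau}$. By Lemma~\ref{lem:high} with $\nu=2m$, its last term is at most
\[
72L\,4^L(2\eta/\rho)^{4m}\le72L\,4^{-L}\le CLT^{-6}.
\]
Since $4\cdot(8m/L)\cdot4=1/8$, we obtain
\[
\sum_{t=t_0+3L}^{t_0+4L-1}\Var_{w^t}(y^t-\bar y^t)\le\frac18\sum_{t=t_0+2L}^{t_0+5L}\Var_{w^t}(\bar y^t)+CLT^{-6}.
\]
Sum this over all windows in $I$ with $t_0=\min I+jL$, $j\ge0$. There are at most $T/L$ of them, and each round occurs at most four times on the right. The blocks on the left cover all but at most $6L$ rounds of $I$. Each uncovered round contributes at most $4$.
\end{proof}

\section{Discussion}

\paragraph{Implications.}
For dimension of order $\alpha^{-p}$ there are three regimes. If $p\le1$, self-play has polylogarithmic regret, as it does in finite games. If $1<p<2$, its regret is polynomial but smaller than the adversarial $\sqrt T$. If $p\ge2$, deterministic self-play gains at most logarithmic factors in the worst case.

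\paragraph{Comparison with \citet{Ha26}.}
That paper treats a fixed finite set of actions, with losses on a single scale and an exactly analytic recurrence. We keep its plan: bound high-order differences through the recurrence, then interpolate to first differences. The new difficulty is that anchors at a fine scale need not be uniformly close to their parent. Removing a distant child abruptly would destroy smoothness, and keeping it would make the rescaled losses unbounded. Gates close gradually, starting while the offending weight is still negligible. The stored witness then forces a drop in dimension for any comparator that relied on the retired child.

\paragraph{Limitations.}
The algorithm is information-theoretic, and we make no claim about its running time. It uses $n$, $T$ and exact expected losses. The lower bound concerns deterministic dynamics and the worst loss classes with a given profile. A particular class may be easier.

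\section{Conclusion}

Up to logarithmic factors, the optimal regret of deterministic self-play in real-valued games with dimension profile $d$ is $\Gamma(d,T)$, for any fixed number of players. The upper bound combines chaining with high-order smoothness. It remains to find the exact logarithmic factors, and to decide when the rate can be attained efficiently with an optimization oracle.

\subsection*{AI use statement}
An AI system developed the results and wrote this paper. The proofs have not been formally verified or independently refereed.

\subsection*{Reproducibility statement}
The algorithm is specified in Section~\ref{sec:setup}. The upper bounds are proved in Section~\ref{sec:overview} and the appendices, using only textbook facts. Proposition~\ref{prop:lower} also uses one result of \citet{Tsu26}, stated in Appendix~\ref{app:main}.

\appendix

\section{Proof of the main result}\label{app:main}

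\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the player and $f\in A$, and write $d_k:=d(\alpha_k)$. If some $d_k$ with $k\ge1$ exceeds $T^2$, the right-hand side of \eqref{eq:main} is at least $T$. We may thus assume $d_k\le T^2$, so that $\log R_k\le C\log T$. The dimension of a set at depth $k$ is always taken at scale $\alpha_k$.

\emph{Step 1: a path that follows $f$.} In each round we keep a root-to-leaf path $v_0,\ldots,v_\kappa$ with $f\in V_{v_k}$ for all $k$. By Lemma~\ref{lem:anchor}(a), the first path can be chosen with
\begin{equation}\label{eq:initial}
u^1(v_k)\ge R_k^{\dim V_{v_k}-d_k}\qquad(1\le k\le\kappa).
\end{equation}
In round $t$, let $j\ge1$ be the first depth at which $|\ell^t(f)-\ell^t(q_{v_j})|>\beta_j$ or $v_j$ is retired. If there is none, set $j=\kappa+1$ and keep the path.

Otherwise, we claim that $f\in\Far(V_{v_k},q_{v_k};\ell)$ for some $k\in\{j-1,j\}$ with $k\ge1$ and some $\ell\in\cT_{v_k}$. In the first case, take $k=j$ and $\ell=\ell^t$. In the second, let $b$ be the witness of $v_j$. Then
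\[
|b(q_{v_j})-b(q_{v_{j-1}})|>2\beta_{j-1}\ge\beta_{j-1}+\beta_j,
\]
so $|b(f)-b(q_{v_k})|>\beta_k$ for $k=j-1$ or $k=j$. This $k$ is not $0$, because $\beta_0>1$. The witness $b$ belongs to $\cT_{v_k}$ for either value of $k$, which proves the claim.

The branching step therefore creates a sibling $v'$ of $v_k$ with $f\in V_{v'}$ and $\dim V_{v'}<\dim V_{v_k}$. For the next round, replace $v_k$ by $v'$, and replace $v_{k+1},\ldots,v_\kappa$ by their copies below $v'$. Call this a \emph{$k$-move}. It preserves the anchors at all other depths, so there are at most $d_k$ such moves. By Lemma~\ref{lem:outlier},
\begin{equation}\label{eq:move}
u^{t+1}(v')\ge\frac{\eps^4}{6T}\,R_k^{\dim V_{v'}-\dim V_{v_k}}\,u^{t,+}(v_k).
\end{equation}
The copy of $v_l$, for $l>k$, starts round $t+1$ with base weight exactly $u^{t,+}(v_l)$.

\emph{Step 2: one round.} For $0\le k<\kappa$, use the vectors of node $v_k$ to define
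\[
\reg_k^t:=5\beta_k\bigl(\ip{w^t}{y^t}-y^t(v_{k+1})\bigr)\ge-10\beta_k.
\]
Let $k\le j-2$. Then $v_{k+1}$ is live, and \eqref{eq:close} and the definition of $j$ give
\[
|\ell^t(s_{v_{k+1}})-\ell^t(q_{v_k})|\le5\beta_{k+1}+\beta_{k+1}+\beta_k\le4\beta_k.
\]
Hence $y^t(v_{k+1})$ is not clipped, and \eqref{eq:clip} yields
\[
\ell^t(s_{v_k})-\ell^t(s_{v_{k+1}})\le\reg_k^t+T^{-8}.
\]
Also, $\ell^t(s_{v_{j-1}})-\ell^t(f)\le6\beta_{j-1}$ by \eqref{eq:close}, and $\sum_{k\ge j-1}\reg_k^t\ge-20\beta_{j-1}$. Adding these inequalities gives
\[
\ell^t(x^t)-\ell^t(f)\le\sum_{k<\kappa}\reg_k^t+KT^{-8}+26\beta_{j-1}.
\]
A round without a move has $\beta_{j-1}=\beta_\kappa$. A round with a $k$-move has $\beta_{j-1}\le\beta_{k-1}$. Therefore
\begin{equation}\label{eq:sum}
\sum_{t=1}^T\bigl(\ell^t(x^t)-\ell^t(f)\bigr)\le\sum_{k=1}^\kappa\sum_{t=1}^T\reg_{k-1}^t+1+26\beta_\kappa T+26\sum_{k=1}^\kappa\beta_{k-1}d_k.
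\end{equation}

\emph{Step 3: one depth.} Fix $1\le k\le\kappa$. The pair $(v_{k-1},v_k)$ changes only at $l$-moves with $l\le k$. Since $d_l\le d_k$, these moves split $[T]$ into at most $1+Kd_k$ intervals. Apply Lemma~\ref{lem:node} on each interval. The logarithms telescope exactly across $l$-moves with $l<k$. Across $k$-moves we use \eqref{eq:move}, at the start we use \eqref{eq:initial}, and the final weight is at most $1$. The exponents of $R_k$ telescope as well, so the logarithms sum to at most
\[
d_k\log R_k+d_k\log(6T/\eps^4)\le Cd_k\log T.
\]
Thus
\[
\sum_{t=1}^T\reg_{k-1}^t\le C\beta_{k-1}\Bigl(\frac{d_k\log T}\eta+1+Kd_k\Bigr).
\]
Substitute this into \eqref{eq:sum}, and use $K\le\log_2T$, $\sum_k\beta_k\le60$ and the value of $\eta$. The resulting bound does not depend on $f$, and it is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Choose $\alpha\in[1/T,1]$ that attains the infimum in \eqref{eq:Gamma} within a factor of two. Let $\alpha_k=2^{-k}$ and $\kappa=\max\{0,\lfloor\log_2(1/\alpha)\rfloor-1\}$. Then $\alpha_\kappa\le4\alpha$. For $1\le k\le\kappa$ we have $\alpha_k/2\ge\alpha$ and
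\[
\alpha_{k-1}d_i(\alpha_k)\le4\int_{\alpha_k/2}^{\alpha_k}d_i(\beta)\,d\beta<\infty.
\]
Theorem~\ref{thm:main} and $\Gamma\ge1$ give the bound. For the power laws, evaluate \eqref{eq:Gamma} at $\alpha=1/T$ when $p\le1$, and at $\alpha=\min\{1,(D/T)^{1/p}\}$ when $p>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use the following result of \citet[Corollary~1]{Tsu26}. For $N\ge2$ and every deterministic learning dynamics for unknown $N\times N$ zero-sum games with expected-payoff-vector feedback, some matrix $G\in[-1,1]^{N\times N}$ makes the larger of the two regrets at least $\frac1{24}\min\{T,\log_2N\}$.

Take $\alpha\in(0,1]$ with $d(\alpha)\ge1$. Let $N=2^{d(\alpha)}$, $A_i=[N]$ and $B_i=[0,\alpha]^N$. At scales $\beta>\alpha$ the dimension is zero. At scales $\beta\le\alpha$ it is at most $\log_2N\le d(\beta)$. The losses $\alpha(1-G)/2$ and $\alpha(1+G)/2$ are consistent with these classes, and their feedback is a known affine function of the feedback for $G$. Hence every deterministic dynamics can be forced to have regret at least
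\[
\tfrac1{48}\,\alpha\min\{T,d(\alpha)\}.
\]
For $d(\alpha)=\lfloor\alpha^{-p}\rfloor$, take $\alpha=T^{-1/p}$.

In general, let $S:=\sup_\alpha\alpha\min\{T,d(\alpha)\}$. Evaluate \eqref{eq:Gamma} at the infimum of the points of $[1/T,1]$ where $d\le T$, or at $1$ if there are none. This gives
\[
\Gamma(d,T)\le1+\int_{1/T}^1\min\{T,d(\beta)\}\,d\beta\le1+S\log T.
\]
If $S=0$, use one action per player. Otherwise choose $\alpha$ that attains at least $S/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cce}]
Under the averaged distribution, player $i$ gains $T^{-1}\sum_t(\ell_i^t(x_i^t)-\ell_i^t(f))$ by deviating to $f$. The CCE gap thus equals $\max_i\Reg_i(T)/T$.
\end{proof}

\section{Preliminary lemmas}

\subsection{Anchor families}\label{app:anchor}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Write $d=d(\alpha)$ and $N=R/2$. Steps~1--3 are single-scale versions of arguments of \citet{Lit88}, \citet{BPS09}, \citet{RST15} and \citet{DG22}. We include them for completeness.

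\emph{Step 1: a predictor.} For nonempty $W\subseteq A$, $b\in B$ and $\xi\in\{-1,1\}$, define
\begin{align*}
h_W(b)&:=\inf\bigl\{y\in[0,1]:\dim\{a\in W:b(a)\le y\}=\dim W\bigr\},\\
W_{b,\xi}&:=\{a\in W:\xi\,(b(a)-h_W(b))\ge2\alpha\}.
\end{align*}
Both sets $W_{b,\xi}$ have dimension less than $\dim W$. For $\xi=-1$, this follows from the definition of the infimum. For $\xi=1$, note that $\{a\in W:b(a)\le h_W(b)+\alpha\}$ has dimension $\dim W$. If $W_{b,1}$ had that dimension too, a root labeled $(b,h_W(b)+3\alpha/2)$ would join two shattered trees into a deeper one.

\emph{Step 2: sampling.} Fix any $h:B\to[0,1]$. For $z=(b,\xi)$, put $G(a,z):=\xi\,(b(a)-h(b))$, and extend $G$ bilinearly to distributions. Let $\sigma_1,\ldots,\sigma_N$ be independent uniform signs, and let $z_t=(b_t,\xi_t)$ depend only on $\sigma_1,\ldots,\sigma_{t-1}$. We claim that
\begin{equation}\label{eq:rad}
\E\sup_{a\in A}\Bigl|\sum_{t=1}^N\sigma_tG(a,z_t)\Bigr|\le3\alpha N.
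\end{equation}
Given $a$, start from $W^1=A$. If $a\in W^t_{b_t,\xi}$ for some $\xi$, let $W^{t+1}$ be that set and record $(t,\xi)$. Otherwise let $W^{t+1}=W^t$. At most $d$ pairs are recorded, so there are at most $(2N+1)^d$ possible records. In all unrecorded rounds, $|b_t(a)-h_{W^t}(b_t)|<2\alpha$.

Each fixed record defines a predictable sequence $h_{W^t}(b_t)\in[0,1]$, with the convention $h_\emptyset=0$. The sum $\sum_t\sigma_t\xi_t(h_{W^t}(b_t)-h(b_t))$ is then a martingale with increments bounded by $1$. By the maximal inequality for subgaussian variables, the left-hand side of \eqref{eq:rad} is at most
\[
2\alpha N+d+\sqrt{2N(d+1)\log(2N+1)}.
\]
Each of the last two terms is at most $\alpha N/2$, because $\log(2N+1)\le2\sqrt N$ and $N\ge256(d+1)^2/\alpha^4$. This proves \eqref{eq:rad}.

Now draw $N$ independent samples from any $\pi\in\Delta(B\times\{-1,1\})$. Symmetrization and \eqref{eq:rad} show that some outcome $z_1,\ldots,z_N$ satisfies
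\begin{equation}\label{eq:sparse}
\sup_{a\in A}\Bigl|G(a,\pi)-\frac1N\sum_{t=1}^NG(a,z_t)\Bigr|\le6\alpha.
\end{equation}

\emph{Step 3: an approximate minimax theorem.} For nonempty $V\subseteq A$, let
\[
\lambda^+:=\inf_{q\in\Delta(V)}\sup_zG(q,z),\qquad\lambda^-:=\sup_\pi\inf_{a\in V}G(a,\pi).
\]
We claim that $\lambda^+\le\lambda^-+6\alpha$. Otherwise there are $\lambda$ and $\gamma>3\alpha$ with $\lambda^-<\lambda-\gamma$ and $\lambda+\gamma<\lambda^+$. Choose $q_1,\pi_1,q_2,\pi_2,\ldots$ alternately so that
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $G(q_j,z)<\lambda-\gamma$ for all $z$ in the supports of $\pi_1,\ldots,\pi_{j-1}$;
\item $G(a,\pi_j)>\lambda+\gamma$ for all $a$ in the supports of $q_1,\ldots,q_j$.
\end{itemize}
Each choice is possible by the minimax theorem for games in which one side has finitely many pure strategies. Thus $G(q_l,\pi_j)-\lambda$ exceeds $\gamma$ when $l\le j$, and is below $-\gamma$ when $l>j$.

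Draw $l$ uniformly from $[2^N]$ and locate it by binary search. Let $j_t$ be the midpoint tested at step $t$. Set $\sigma_t=1$ if $l\le j_t$, and $\sigma_t=-1$ otherwise. The $\sigma_t$ are independent uniform signs, and $j_t$ is predictable. Independently of $l$, draw $z'_j\sim\pi_j$ for all $j\le2^N$. Since $\E\sigma_t=0$,
\[
\E\sum_t\sigma_tG(q_l,z'_{j_t})=\E\sum_t\sigma_t\bigl(G(q_l,\pi_{j_t})-\lambda\bigr)\ge\gamma N.
\]
Conditioning on the $z'_j$ and applying \eqref{eq:rad} gives a contradiction.

\emph{Step 4: the dichotomy.} Take $h=h_V$. If $\lambda^->8\alpha$, some $\pi$ has $G(a,\pi)\ge8\alpha$ for all $a\in V$. By \eqref{eq:sparse}, every $a\in V$ then has $G(a,z_t)\ge2\alpha$ for some $t$. So $V$ is covered by the $N$ sets $V_{z_t}$, each of smaller dimension.

If $\lambda^-\le8\alpha$, Step~3 gives $q$ with $|b(q)-h_V(b)|\le15\alpha$ for all $b\in B$. We show that $(V,q)$ is an anchor. Given $\ell\in\conv B$, apply \eqref{eq:sparse} with $h=0$ and positive signs. This gives $b_1,\ldots,b_N$ whose average is uniformly within $6\alpha$ of $\ell$. If $a\in\Far(V,q;\ell)$, then $|b_t(a)-b_t(q)|>18\alpha$ for some $t$. Hence $|b_t(a)-h_V(b_t)|>3\alpha$, and $a$ lies in one of the $2N=R$ sets $V_{b_t,\xi}$.

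\emph{Step 5: induction.} We prove (a) by induction on $\dim V$. In the second case of Step~4, use the single anchor $(V,q)$. In the first case, take the union of the families for the nonempty covering sets. There are at most $R$ such sets, and each contributes at most $1/R$ to $\sum R^{\dim W-\dim V}$. The same union, applied to a cover of $\Far(V,q;\ell)$, proves (b).
\end{proof}

\subsection{Control of outliers}

\begin{proof}[Proof of Lemma~\ref{lem:outlier}]
Follow an internal node $v$ backward in time, identifying a copied descendant with its original. Stop at the initialization or at the round in which it was added as a sibling. This history contains at most $T$ screenings, and the first of them uses gate $0$. Each screening creates fewer than $\eps^{-2}$ witnesses, so $|\cT_v|\le2+T/\eps^2\le3T/\eps^2$. For a leaf, $|\cT_v|\le2$.

Fix $b\in B$. After every screening, the live outliers at $b$ have base weight at most $\eps^2$. In one round, a base weight grows by a factor of at most $e^{2\eta}$, and new children add at most $\eps^2$. Just before any later screening, the live outliers at $b$ therefore have base weight at most $3\eps^2$.

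Children retired at the first screening keep gate $0$. Consider a child retired at a later screening. After $j$ further updates, its gate is $1/(1+\eps e^{2\eta j})\le e^{-2\eta j}/\eps$, and its base weight has grown by a factor of at most $e^{2\eta j}$. So the outliers at $b$ that are retired in any one screening never contribute more than $3\eps$ to $\sum_cu(c)g(c)$. Since $w\le e^{2\eta}u$ and $\eta\le1/20$,
\[
\sum_{c\text{ outlier at }b}w(c)g(c)\le e^{2\eta}(\eps^2+3T\eps)\le4T\eps.
\]
A descent from $v$ thus crosses to an outlier at $b$ with probability at most $4KT\eps\le T^{-8}$.

The increments of a descent telescope. Their full sum has mean $b(s_v)-b(q_v)$, and mean $g(c)(b(s_c)-b(q_v))$ given that the first child drawn is $c$. The part omitted from the truncated sum also telescopes, so it lies in $[-1,1]$. Hence
\[
|b(s_v)-b(q_v)|\le4\beta_k+T^{-8}\le5\beta_k.
\]
Averaging over $b$ proves \eqref{eq:close} for internal nodes, and at leaves it is trivial.

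Averaging over the opponents' actions gives $\sum_cw^t(c)|\hat y^t(c)-Y^t(c)|\le T^{-8}/(5\beta_k)$. Because $Y^t(c)\in[-1,1]$, both $|y^t(c)-\hat y^t(c)|$ and $|y^t(c)-Y^t(c)|$ are at most $|\hat y^t(c)-Y^t(c)|$. The first bound proves \eqref{eq:clip}, since $\ell^t(s_v)-\ell^t(q_v)=5\beta_k\ip{w^t}{\hat y^t}$. The second proves \eqref{eq:yY}, since $|y^t(c)-Y^t(c)|\le2$ and $\beta_k\ge30/T$.
\end{proof}

\subsection{Regret at a node}\label{app:node}

\begin{proof}[Proof of Lemma~\ref{lem:node}]
Fix a round and drop its index. Let $\psi(X):=\log\E_we^X-\E_wX$. Since $u\propto we^{\eta\bar y}$, we have $\E_ue^{-\eta y}=\E_we^{-\eta(y-\bar y)}/\E_we^{\eta\bar y}$. Taking logarithms in the update gives
\[
\eta\bigl(\ip wy-y(c)\bigr)=\log\frac{u^+(c)}{u(c)}+\psi\bigl(-\eta(y-\bar y)\bigr)-\psi(\eta\bar y).
\]
By Taylor's formula, $\psi(X)=\int_0^1(1-s)\Var_{w_s}(X)\,ds$, where $w_s\propto we^{sX}$. In both uses, $X$ has range at most $4\eta\le1/5$. The ratios $w_s/w$ then lie in $[e^{-1/5},e^{1/5}]$, so $\frac13\Var_w(X)\le\psi(X)\le\frac23\Var_w(X)$. Consequently,
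\[
\ip wy-y(c)\le\frac1\eta\log\frac{u^+(c)}{u(c)}+\frac{2\eta}3\Var_w(y-\bar y)-\frac\eta3\Var_w(\bar y).
\]
Sum over the interval. By Lemma~\ref{lem:first}, the variance terms total at most $C\eta\log T\le C$. Branching gives $u^{t+1}(c)\ge u^{t,+}(c)/(1+\eps^2)$, so the first terms telescope with an error of at most $T\eps^2/\eta\le C$.
\end{proof}

\section{High-order finite-difference bounds}\label{app:high}

\subsection{Proof of local interpolation}\label{app:interp}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
We split $z$ with a maximally flat low-pass filter, as in \citet{Dau88}. Set $z^\tau=0$ outside $[2L-1,5L-1]$. Let $(\nabla z)^\tau:=z^\tau-z^{\tau-1}$ and $(\Lambda z)^\tau:=(2z^\tau-z^{\tau-1}-z^{\tau+1})/4$. The binomial theorem gives $I=P+Q\Lambda^m$, where
\[
P:=\sum_{j<m}\binom Lj\Lambda^j(I-\Lambda)^{L-j},\qquad Q:=\sum_{j=m}^L\binom Lj\Lambda^{j-m}(I-\Lambda)^{L-j}.
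\]
At frequency $\omega$, the multiplier of $\Lambda$ is $\lambda=\sin^2(\omega/2)$, and that of $\nabla$ has squared modulus $4\lambda$. The multiplier $P(\lambda)$ lies in $[0,1]$ and satisfies
\[
\lambda P(\lambda)=\sum_{j<m}\frac{j+1}{L+1}\binom{L+1}{j+1}\lambda^{j+1}(1-\lambda)^{L-j}\le\frac mL.
\]
Parseval's identity yields $\sum_\tau\norm{(\nabla Pz)^\tau}^2\le(4m/L)\sum_\tau\norm{z^\tau}^2$.

The kernels of $\Lambda$ and $I-\Lambda$ have $\ell_1$ norm $1$. The kernel of $\nabla Q$ therefore has $\ell_1$ norm at most $2^{L+1}$, and it uses offsets from $-(L-m)-1$ to $L-m$. Moreover, $(\Lambda^mz)^\sigma=(-4)^{-m}\Delta^{2m}z^{\sigma-m}$. For $3L\le\tau<4L$, it follows that $\norm{(\nabla Q\Lambda^mz)^\tau}$ is at most $2^{L+1}$ times the largest $\norm{\Delta^{2m}z^\sigma}$ with $2L-1\le\sigma\le5L-1-2m$. Combine the two parts using $\norm{a+b}^2\le2\norm a^2+2\norm b^2$.
\end{proof}

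\subsection{Proof of the high-order difference bound}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
We adapt the complex step-size expansion of \citet{DEEK26} to trees with gates.

\emph{Step 1: boundedness on a disk.} Let $r:=(2nK)^{-1/2}$. If $\mu$ is a probability vector and $|\theta(c)|\le r$ for all $c$, then
\[
\operatorname{Re}\sum_c\mu(c)e^{\theta(c)}\ge\cos r\sum_c\mu(c)|e^{\theta(c)}|>0.
\]
So the normalized vector proportional to $\mu e^\theta$ is holomorphic in $\theta$, and its $\ell_1$ norm is at most $1/\cos r\le e^{r^2}$.

We show by induction on $\tau\le M$ that every $\tilde y^\tau(c)$ is holomorphic and bounded by $3$ for $|\zeta|\le\rho$. If this holds at earlier times, all exponents in \eqref{eq:frozen} have modulus at most $3(M+1)\rho=r$. Every cell then has $\ell_1$ norm at most $e^{r^2}$. Summing \eqref{eq:poly} one choice at a time gives $|\tilde y^\tau(c)|\le e^{2nKr^2}=e<3$.

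\emph{Step 2: order of vanishing.} We claim that the coefficient of $\zeta^j$ in $\tilde y^\tau(c)$ agrees, for $\tau\ge j$, with a polynomial in $\tau$ of degree at most $j$. For $j=0$, the coefficient is constant in $\tau$. Let $j\ge1$ and suppose the claim holds for all smaller orders.

For $1\le l\le j$, the coefficient of $\zeta^l$ in $\tilde\theta^\tau(c)$ consists of a partial sum and a one-step shift of the coefficients of order $l-1$ of $\tilde y(c)$. For $\tau\ge l$ it is therefore a polynomial in $\tau$ of degree at most $l$. The gate exponent $2\zeta\tau$ has the same property, and all the exponents vanish at $\zeta=0$. Now $\tilde y^\tau(c)$ is a fixed holomorphic function of these finitely many exponents. Its coefficient of order $j$ is a fixed linear combination of products of their coefficients, with orders summing to $j$. This proves the claim.

\emph{Step 3: the Schwarz lemma.} For $\tau\ge\nu-1$, the operator $\Delta^\nu$ annihilates all coefficients of order less than $\nu$. Thus $\Delta^\nu\tilde y^\tau(c)$ vanishes to order at least $\nu$ at $\zeta=0$. By Step~1 it is bounded by $3\cdot2^\nu$ on $|\zeta|\le\rho$, provided $\tau+\nu\le M$. Its modulus at $\zeta=\eta$ is therefore at most $3\cdot2^\nu(\eta/\rho)^\nu$.
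\end{proof}

\subsection{Proof of the tracking lemma}

\begin{proof}[Proof of Lemma~\ref{lem:track}]
Branching only rescales the weights of old children. Conditioned on the old children, $w^{t_0+\tau}$ is therefore proportional to $\mu e^{\theta^\tau}$, where
\[
\theta^\tau(c):=-\eta\Bigl(\sum_{\sigma=0}^{\tau-1}y^{t_0+\sigma}(c)+\bar y^{t_0+\tau}(c)\Bigr),\qquad|\theta^\tau(c)|\le\eta(M+1)\le\frac1{20}.
\]
The other children have total weight at most $M\eps^2e^{2\eta(M+1)}\le\eps$. This proves the assertions about the weights. At $\zeta=\eta$, the frozen cells are probability vectors. Hence $|\tilde y^\tau(c)|\le1$ and $|\tilde\theta^\tau(c)|\le1/20$.

Let $E$ be the maximum of $\norm{y^{t_0+\tau}-\tilde y^\tau}_{L^2(\mu)}$ over $0\le\tau\le M$ and all old internal nodes of all players. Then $\norm{\theta^\tau-\tilde\theta^\tau}_{L^2(\mu)}\le\eta(M+1)E$. We compare actual and frozen cells in the Hellinger distance $H(P,Q):=\norm{\sqrt P-\sqrt Q}_2$, giving new children frozen weight zero.

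\emph{Weight cells.} Conditioning on the old children moves $w^{t_0+\tau}$ by at most $\sqrt{2\eps}$. The square roots of the conditioned and frozen weights are the normalizations of $a=\sqrt\mu\,e^{\theta^\tau/2}$ and $\tilde a=\sqrt\mu\,e^{\tilde\theta^\tau/2}$. Their distance is at most
\[
2\norm{a-\tilde a}_2/\norm a_2\le2\norm{\theta^\tau-\tilde\theta^\tau}_{L^2(\mu)}.
\]

\emph{Gate cells.} The actual and frozen gates of an old node agree unless it is retired during the window. In that case it is retired with gate $1/(1+\eps)$, because its parent is old. The actual gate stays at least $1-\eps e^{2\eta M}\ge1-2\eps$, while the frozen gate is $1$. The distance is at most $2\sqrt\eps$.

Every old cell is therefore within distance
\[
D:=2\sqrt\eps+2\eta(M+1)E
\]
of its frozen version. Let $P$ and $\tilde P$ be the actual and frozen laws of $\omega$ in \eqref{eq:poly}, for an old child $c$. Summing one choice at a time, and assuming $D^2\le2$ as we may, gives
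\[
\sum_\omega\sqrt{P(\omega)\tilde P(\omega)}\ge(1-D^2/2)^{2nK}\ge1-nKD^2.
\]
Hence $H(P,\tilde P)\le\sqrt{2nK}\,D$, and
\[
|Y^{t_0+\tau}(c)-\tilde y^\tau(c)|\le\norm{P-\tilde P}_1\le2\sqrt{2nK}\,D.
\]
Combine this with \eqref{eq:yY} and $\mu\le2w^{t_0+\tau}$ to obtain
\[
E\le\sqrt{2T^{-7}}+4\sqrt{2nK\eps}+4\sqrt{2nK}\,\eta(M+1)\,E\le CT^{-3}+\tfrac12E.
\]
The last step uses $nK\le T^4$, $\eps=T^{-10}$ and $\eta(M+1)\sqrt{nK}\le1/20$. Since $E\le2$, we conclude that $E\le CT^{-3}$.
\end{proof}

\end{document}
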